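\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{fact}{Fact}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathds{1}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\LOCC}{\mathrm{LOCC}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\LO}{\mathrm{LO}}

\title{The local difference between two random mixed quantum states: the exact reach of LOCC and a generic advantage of separable measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well two independent random mixed states can be told apart by local operations and classical communication (LOCC), with no bound on the number of rounds. The states are shared by a fixed number $k\geq2$ of parties of large dimension $d$, and arise by tracing out an environment of dimension $M$. We show that the likelihood ratios which LOCC can produce with non-vanishing probability are determined exactly by the spectral edges of $d\times d$ random matrices. In particular, for $c=d/M<1$, the largest confidence with which either state can be named tends to $\frac12\big(1+\sqrt{c(2-c)}\big)$, whatever the number of parties. We then construct separable measurements that do strictly better. Thus separable measurements outperform LOCC on almost every pair of high-dimensional states, by a factor that is unbounded in $k$. For $M=kd/2$ they discriminate almost perfectly, while the bias of every LOCC protocol is at most $2/\sqrt k$. We also show that the gap between local measurements with and without communication is typically unbounded, which answers a question of Aubrun and Lancien.
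\end{abstract}

\section{Introduction}

Random mixed states are the standard model for a subsystem of a large quantum system about which nothing else is known \cite{page,hlw}. Such a state is obtained by sampling a unit vector uniformly from $\mathcal H_M\otimes\mathcal H_N$ and tracing out the $M$-dimensional environment. The distance between two independent samples $\rho_1$ and $\rho_2$ is well understood. Mej\'ia, Zapata and Botero \cite{mzb} computed the asymptotic eigenvalue density of $\rho_1-\rho_2$ (see also \cite{ppz}). When the ratio of the system dimension to $M$ tends to $c$, the rescaled density has its upper edge at
\begin{equation}\label{xplus}
x_+(c)=\tfrac14\big(\sqrt{4c+1}+3\big)^{3/2}\big(\sqrt{4c+1}-1\big)^{1/2},
\end{equation}
and for $c\le2$ the trace distance tends to
\begin{equation}\label{tau}
\tau(c)=\frac1{2\pi c}\Big((c+1)\sqrt{c(2-c)}+(4c-2)\arcsin\sqrt{c/2}\Big).
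\end{equation}

The trace distance describes an observer who controls the whole system. If $\mathcal H_N=(\mathbb C^d)^{\otimes k}$ is divided among distant parties, the relevant distance is the one attainable by LOCC \cite{mww}. This class is hard to analyze because the parties may exchange arbitrarily many messages \cite{everything}. Upper bounds are therefore usually proved for the larger class of separable measurements. The two classes differ, as Bennett \emph{et al.} \cite{bennett} discovered, and specially constructed pairs of states show that the corresponding distances differ too \cite{ch}. On the other hand, for two parties their worst-case data-hiding ratios coincide \cite{li}.

The closest earlier work on typical states is by Aubrun and Lancien \cite{al}. For $k=2$ and $M=N$ they proved that the one-way LOCC, LOCC and separable distances are all of order $d^{-1/2}$, with unspecified constants. Their upper bound for LOCC is the one for separable measurements, which rests on the maximum of a random form over product vectors. Such maxima are ground-state energies of spin glasses, and they grow with the number of parties \cite{dm}. This leaves open whether communicating parties can actually reach those product vectors, and hence whether the phenomenon of \cite{bennett} is exceptional or generic.

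We show that they cannot, and that it is generic. However long the parties communicate, an outcome of non-vanishing probability can be no more informative than in the simplest protocol, where all but one of them measure in a fixed basis and report to the last. That party is left with random states of dimension $d$. The spectral problem of \cite{mzb} thus governs unrestricted LOCC, with $c=d/M$ in place of $N/M$.

The paper is arranged as follows. Section \ref{sec:results} states three theorems and three corollaries. Section \ref{sec:uniform} contains the random matrix estimates and treats measurements without communication. Section \ref{sec:locc} proves our main result, Theorem \ref{thm:locc}, by cutting an arbitrary protocol into a bounded number of stages. Section \ref{sec:sep} constructs the separable measurement, with one step for $k=2$ deferred to the Appendix. Section \ref{sec:cor} derives the corollaries.

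\section{Main Results}\label{sec:results}

Fix $k\ge2$, let $N=d^k$, and let $\rho_1,\dots,\rho_m$ be independent random states on $(\mathbb C^d)^{\otimes k}$ with environment dimension $M$. Throughout, $m$ is fixed and
\begin{equation}
d\to\infty,\qquad c:=d/M\to c_*\in[0,\infty).
\end{equation}
The case $c_*=0$ includes $M=N$, which gives the Lebesgue measure on the set of all states. ``With high probability'' means with probability tending to one, and $o(1)$ terms tend to zero in probability.

An \emph{LOCC protocol} is a finite rooted tree whose nodes carry nonzero operators $E_1\otimes\cdots\otimes E_k$ with $E_i\ge0$. The root carries $\Id$, and the children of a node are obtained by splitting the factor of one party into a sum. An \emph{LOCC measurement} is obtained by grouping the leaves, and an \emph{LOCC effect} is the sum over one group. Every finite-round protocol has this form. Our bounds are uniform over all trees, which may depend on the states, so they also hold for limits of such protocols.

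We use three other classes. In a \emph{one-way} protocol, denoted by $\to$, the first $k-1$ parties measure in the computational basis and send their results to the last. In the class $\LO$, each party performs a measurement chosen in advance. In the class $\SEP$, each effect is \emph{separable}, that is, a sum of products of positive operators.

\subsection{The Exact Reach of LOCC}

For $\alpha\in\mathbb R^m$ define the weighted difference matrix and the constant
\begin{equation}\label{lambda}
Z_\alpha=\sum_{j=1}^m\alpha_j\Big(\rho_j-\frac{\Id}{N}\Big),\qquad
\lambda=\inf_w\Big[w+\sum_{j=1}^m\frac{\alpha_j^2}{w-\sqrt{c_*}\,\alpha_j}\Big],
\end{equation}
where the infimum is over $w>0$ such that all denominators are positive.

\begin{thm}\label{thm:locc}
Uniformly over all LOCC effects $E$,
\begin{equation}\label{main}
\frac{\Tr (EZ_\alpha)}{\sqrt c}\le\lambda\,\frac{\Tr E}{N}+o(1).
\end{equation}
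The constant is optimal. For every $\varepsilon>0$ and every sufficiently small $p>0$, there are one-way effects with $\Tr E/N\to p$ for which the left side is at least $(\lambda-\varepsilon)p$ with high probability.
\end{thm}

Note that $\lambda$ does not depend on $k$. For $Z_\alpha=\rho_1-\rho_2$ and $c_*>0$ it equals $x_+(c_*)/\sqrt{c_*}$.

\subsection{Separable Measurements and Measurements without Communication}

Suppose that $\rho_1$ and $\rho_2$ are equally likely. The observers may answer $1$ or $2$, with effects $E_+$ and $E_-$, or may abstain. For a class $\mathsf M$ and $0<p\le1$, let
\begin{equation}
\Delta^{(p)}_{\mathsf M}=\sup\left\{\frac{\Tr(E_+-E_-)(\rho_1-\rho_2)}{\Tr(E_++E_-)(\rho_1+\rho_2)}\ :\ \tfrac12\Tr(E_++E_-)(\rho_1+\rho_2)\ge p\right\}.
\end{equation}
Then $\frac12(1+\Delta^{(p)}_{\mathsf M})$ is the largest \emph{confidence} \cite{croke}, or conditional probability of being right, of a measurement that answers with probability at least $p$. The quantity $\Delta_{\mathsf M}:=\Delta^{(1)}_{\mathsf M}$ is the usual restricted distance $\frac12\|\rho_1-\rho_2\|_{\mathsf M}$ of \cite{mww,al}.

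\begin{thm}\label{thm:sep}
We have $\Delta_{\SEP}\ge(1-o(1))\,\sigma_k(c)$, where
\begin{equation}\label{sigma}
\sigma_k(c)^2=\min_{0<q\le1}\frac{1-(1-q)^{kc/2}}{q^k}.
\end{equation}
In particular, $\Delta_{\SEP}\to1$ if $c_*\ge2/k$.
\end{thm}

\begin{thm}\label{thm:lo}
We have $\Delta_{\LO}=o(\sqrt c)$.
\end{thm}

\subsection{Corollaries: Asymptotics of the Local Distances}

\begin{corollary}\label{cor:two}
Let $c_*<1$. For every fixed $p\in(0,1]$,
\begin{equation}\label{twobounds}
(1-o(1))\,\tau(c)\le\Delta_\to\le\Delta^{(p)}_{\LOCC}\le(1+o(1))\sqrt{c(2-c)} .
\end{equation}
The upper bound is exact as $p\to0$. For every $\varepsilon>0$ there is $p>0$ such that $\Delta_\to^{(p)}\ge(1-\varepsilon)\sqrt{c(2-c)}$ with high probability.
\end{corollary}

For $c_*>1$, the last party in a one-way protocol can project onto the kernel of its conditional state under $\rho_2$. This identifies $\rho_1$ without error, with probability tending to $1-1/c_*$. So the threshold for error-free LOCC discrimination with non-vanishing probability is $M\sim d$, for every $k$. If arbitrarily small probabilities are accepted, the relevant quantity is instead the dimension $k(d-1)$ of the variety of product states \cite{ws}.

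\begin{corollary}\label{cor:gap}
Let $c_*<1$. There is $\eta>0$ such that $\Delta_{\SEP}\ge(1+\eta)\Delta_{\LOCC}$ with high probability, and $\Delta_{\LO}/\Delta_\to$ tends to zero. Moreover:
\begin{enumerate}
\item[(i)] If $c_*=0$, then $\Delta_{\SEP}\ge(b_k-o(1))\Delta_{\LOCC}$, where
\begin{equation}
b_k=\frac12\min_{0<q<1}\sqrt{\frac{-k\ln(1-q)}{q^k}}\ \ge\ \frac12\sqrt{k\ln k},\qquad b_2\approx1.108 .
\end{equation}
\item[(ii)] If $k\ge3$ and $c_*=2/k$, then $\Delta_{\SEP}\to1$, while $\Delta_{\LOCC}\le2/\sqrt k$ with high probability.
\end{enumerate}
\end{corollary}

Aubrun and Lancien \cite{al} gave examples with an unbounded gap between $\LO$ and one-way LOCC, and asked whether this is typical. Corollary \ref{cor:gap} shows that it is.

With many hypotheses, we obtain the exact performance of LOCC without abstention.

\begin{corollary}\label{cor:many}
Let $c_*>0$, and let $P_m$ be the largest probability of identifying one of the equally likely states $\rho_1,\dots,\rho_m$ by LOCC. Then $mP_m\le(1+\sqrt{c_*})^2+o(1)$. For every $\varepsilon>0$ and every sufficiently large $m$, a one-way protocol achieves $mP_m\ge(1+\sqrt{c_*})^2-\varepsilon$ with high probability.
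\end{corollary}

\section{Uniform Spectral Estimates}\label{sec:uniform}

\subsection{Blocks and Slices of a Random State}

Write $\rho_j=S_j/\Tr S_j$, where $S_j$ is the average of $\proj{g}$ over $M$ independent standard complex Gaussian vectors $g\in\mathbb C^N$. The quantity $\|\rho_j-S_j/N\|_1=|1-\Tr S_j/N|$ has mean at most $(NM)^{-1/2}=o(\sqrt c)$. We may therefore replace $\rho_j$ by $S_j/N$ throughout. Set
\begin{equation}
T=\frac1{\sqrt c}\sum_j\alpha_j(S_j-\Id).
\end{equation}
If $b$ is a unit product vector of all parties but one, the \emph{slice} $T_b=\langle b|T|b\rangle$ is a $d\times d$ matrix. For fixed $b$, the slices $S_{j,b}$ have the form $G_jG_j^\dagger/M$, with independent $d\times M$ Gaussian matrices $G_j$. We use the following standard result.

\begin{fact}
For fixed $b$, the empirical eigenvalue distribution of $T_b$ converges in probability to the compactly supported law with $\mathcal R$ transform $\sum_j\alpha_j^2z/(1-\sqrt{c_*}\alpha_jz)$. The largest eigenvalue converges in probability to the right endpoint of the support, which is $\lambda$.
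\end{fact}

For one matrix this is the Mar\v{c}enko-Pastur law (the semicircle law if $c_*=0$), together with convergence of the extreme eigenvalues; see \cite[Ch.~6]{book}. Strong asymptotic freeness of independent unitarily invariant matrices \cite{cm} extends it to sums. Formula \eqref{lambda} for the endpoint follows from \cite{sc}.

The parties know the states, so we need estimates that hold for all local vectors at once.

\begin{lemma}\label{lem:uniform}
There is a constant $K\ge1$, depending only on $k$, $\alpha$ and $c_*$, with the following properties.
\begin{enumerate}
\item[(a)] Fix $r$. With high probability, the compression $Y$ of any $S_j-\Id$ to any subspace $V_1\otimes\cdots\otimes V_k$ with $\dim V_i=r$ satisfies
\[ \Tr\min(|Y|,Y^2)\le Kcr. \]
\item[(b)] With high probability, all unit product vectors $w,w'$ satisfy
\[ |\langle w|S_j-\Id|w'\rangle|\le K\sqrt c,\qquad |\langle w|T|w'\rangle|\le K. \]
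\item[(c)] For each $\varepsilon>0$ there is an $R$, independent of $d$, such that with high probability every slice $T_b$ has at most $R$ eigenvalues above $\lambda+\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Xi$ be the supremum of $|\Tr[(S_j-\Id)UXU'^\dagger]|$, where $U$ and $U'$ are tensor products of $k$ contractions of size $d\times r$, and $X$ is an $r^k\times r^k$ matrix with $\|X\|_2\le\sqrt{cr}$ and $\|X\|_{\rm op}\le1$. The trace is real-linear in each of its $2k+1$ arguments, and each argument ranges over the unit ball of a norm. Hence $\Xi$ is at most twice the maximum over nets of mesh $1/(4k+2)$. For large $d$ the product of these nets has at most $e^{C_krd}$ points.

Bernstein's inequality gives, for a fixed matrix $X'$ and a universal $c_0>0$,
\[
\Pr\big(|\Tr(S_j-\Id)X'|>t\big)\le4\exp\Big[-c_0M\min\Big(\frac{t^2}{\|X'\|_2^2},\frac{t}{\|X'\|_{\rm op}}\Big)\Big].
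\]
For $X'=UXU'^\dagger$ and $t=K_0cr$ with $K_0\ge1$, this is at most $4e^{-c_0K_0rd}$. So $\Xi\le2K_0cr$ with high probability, for some $K_0=K_0(k)$.

Now let $X$ be $Y$ with its eigenvalues truncated to $[-1,1]$, and put $\omega=\Tr XY=\Tr\min(|Y|,Y^2)$. Then $\|X\|_2^2\le\omega$. If $\omega>cr$, the matrix $\sqrt{cr/\omega}\,X$ is admissible, so $\sqrt{cr\omega}\le2K_0cr$. In either case $\omega\le4K_0^2cr$.

(b) Apply (a) with $r=2$, use that $c$ is bounded, and enlarge $K$.

(c) On the event in (b), all slices have $\|G_j\|_{\rm op}\le C\sqrt M$. Fix $b$, replace each $G_j$ by its nearest point in this convex set, and let $\Lambda$ be the average of the $R$ largest eigenvalues of the resulting $T_b$. This average is $R^{-1/2}$-Lipschitz in the Hilbert-Schmidt norm, so $\Lambda$ is a $C'(Rd)^{-1/2}$-Lipschitz function of the $G_j$. By the Fact, its median is at most $\lambda+o(1)$. Gaussian concentration gives
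\[ \Pr(\Lambda>\lambda+\varepsilon/2)\le e^{-c'\varepsilon^2Rd}. \]
By (b), for $b=\bigotimes b_i$ and $b'=\bigotimes b_i'$,
\begin{equation}\label{lip}
\|T_b-T_{b'}\|_{\rm op}\le2K\sum_i|b_i-b_i'|.
\end{equation}
It therefore suffices to take a union bound over a net of $e^{C(\varepsilon)d}$ vectors $b$, and to choose $R$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lo} (No Communication)}

Refine the local measurements to rank one. On the maximally mixed state they produce independent unit vectors $x_i$ with $\E\proj{x_i}=\Id/d$. With $x=\bigotimes x_i$, the bias is at most $\frac12\E|\langle x|S_1-S_2|x\rangle|$.

Fix $r$ and draw $r$ independent outcomes for each party. Two draws have mean squared overlap $1/d$. So, except with probability $o(1)$, each party's draws are within $o(1)$ of an orthonormal family, uniformly in the measurement. Each of the $r^k$ products of draws has the law of $x$. The diagonal of a matrix has $\ell_1$ norm at most its trace norm, so Lemma \ref{lem:uniform}(a,b) gives
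\[
r^k\,\E|\langle x|S_j-\Id|x\rangle|\le\sup\|Y\|_1+o(\sqrt c)\le\sqrt{r^kKcr}+Kcr+o(\sqrt c).
\]
Thus $\Delta_{\LO}/\sqrt c\le Cr^{(1-k)/2}+o(1)$ for every $r$. \qed

\section{The Exact Reach of LOCC}\label{sec:locc}

The idea of stopping a protocol midway is due to Bennett \emph{et al.} \cite{bennett}, and the interpolation that makes the stop exact comes from \cite{kkb,clmo}. We stop many times, recording at each stop a subspace of bounded dimension on which each party's operator has concentrated. The subspaces are chosen by the pigeonhole argument familiar from strong regularity lemmas \cite{afks}. Outside them the operators are too spread out to find the few outlying eigenvectors of a slice.

In the next two subsections the matrices $S_j$ are fixed and satisfy the conclusions of Lemma \ref{lem:uniform}. Expectations refer only to the path through the protocol.

\subsection{Cutting a Protocol into Stages}

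Extend the protocol so that each leaf is a multiple of $\proj x$ for a unit product vector $x=\bigotimes x_i$. Run it on the maximally mixed state, so that a node $E$ is visited with probability $\Tr E/N$. Put $A_i=E_i/\Tr E_i$. Since a node is the sum of the leaves below it,
\begin{equation}\label{mart}
\E\big[\proj x\ \big|\ \text{node}\big]=A_1\otimes\cdots\otimes A_k .
\end{equation}

Fix $\varepsilon>0$ and $0<\gamma<\delta<1$, take $R$ from Lemma \ref{lem:uniform}(c), and set
\begin{equation}\label{nr}
n(r)=\Big\lceil r^{2k}+\gamma^{-1}+R\,(1+4kK/\varepsilon)^{2kr}\Big\rceil .
\end{equation}
For $B\ge0$, let $\|B\|_{(n)}$ be the sum of its $n$ largest eigenvalues. A \emph{checkpoint} is a node together with subspaces $V_i\subset\mathbb C^d$ of a common dimension $r$, with projectors $P_i$, such that
\begin{equation}\label{regular}
B_i:=(\Id-P_i)A_i(\Id-P_i)\quad\text{satisfies}\quad\|B_i\|_{(n(r))}\le\gamma\quad\text{for all }i.
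\end{equation}
For large $d$ the root is a checkpoint with $r=0$.

Given a checkpoint that is not a leaf, write $n=n(r)$. Keeping the $P_i$ fixed, follow the protocol until $h=\max_i\|B_i\|_{(n)}$ reaches $\delta$ or a leaf is reached. We call this a \emph{stage}.

We can arrange that $h$ never exceeds $\delta$. Suppose a node $E$ with $h<\delta$ has children $E^a$. If $h(E^a)>\delta$, choose $t_a>0$ by continuity so that $h(E^a+t_aE)=\delta$. Otherwise put $t_a=0$. Split $E$ first into the operators
\[ \frac{E^a+t_aE}{1+\sum_bt_b}. \]
These are product operators because only one party acts. Then split each of them into multiples of the original children, and continue as before. The law of $x$ is unchanged.

Thus a stage ends at a node with $h\le\delta$, with equality unless the node is a leaf. Let $A_i'$ and $B_i'=(\Id-P_i)A_i'(\Id-P_i)$ be the operators there. Let $e_{i,a}\in V_i^\perp$ be orthonormal eigenvectors of $B_i'$, with eigenvalues $\mu_{i,1}\ge\mu_{i,2}\ge\cdots$.

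Define $n_0=n$ and $n_{l+1}=n_l+n(r+n_l)$. All the $\mu_{i,a}$ together sum to at most $k$, so for some $l<\lceil k/\gamma\rceil$,
\[ \sum_i\ \sum_{n_l<a\le n_{l+1}}\mu_{i,a}\le\gamma. \]
Let $V_i'$ be spanned by $V_i$ and the $e_{i,a}$ with $a\le n_l$, and let $P_i'$ be its projector. With these subspaces the final node is again a checkpoint. Define the \emph{mass} of the stage as
\[ \nu=\sum_i\sum_{a\le n_l}\mu_{i,a}. \]
If the stage does not end at a leaf, then $\nu\ge\delta$. If it does, then $x_i\in V_i'$ for all $i$.

We will use at most $J$ stages, with $J$ independent of $d$. All dimensions that occur are then bounded independently of $d$ and of the protocol, so Lemma \ref{lem:uniform}(a) applies to all of them simultaneously.

\subsection{The Gain in One Stage}

For one stage, put
\[
u_i=P_ix_i,\qquad v_i=(P_i'-P_i)x_i,\qquad u=\bigotimes_i u_i,\qquad u'=\bigotimes_i(u_i+v_i).
\]
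In this subsection, $\E$ is conditional on the initial node of the stage and $\E'$ on its final node. Constants $C$ depend only on $k$, $\alpha$ and $c_*$.

\begin{lemma}\label{lem:stage}
There is a random variable $\mathcal E\ge0$ with $\E\mathcal E\le C(\sqrt\gamma+\sqrt\delta\,\E\nu)$ such that
\begin{equation}
\langle u'|T|u'\rangle-\langle u|T|u\rangle\le(\lambda+2\varepsilon)\big(|u'|^2-|u|^2\big)+\mathcal E .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mart}, for every set $I$ of parties,
\begin{equation}\label{cov}
\E'\bigotimes_{i\in I}\proj{v_i}=\bigotimes_{i\in I}\sum_{a\le n_l}\mu_{i,a}\proj{e_{i,a}}\le\bigotimes_{i\in I}B_i',
\qquad
\E\bigotimes_{i\in I}B_i'=\bigotimes_{i\in I}B_i .
\end{equation}
These relations remain true when some factors are transposed, because the identities are linear and the inequality holds factor by factor.

Expand the left side of the lemma into terms $\langle w|T|w'\rangle$. Here $w$ has the factor $v_i$ for $i\in I$ and $u_i$ otherwise, $w'$ is defined likewise by a set $I'$, and $I\cup I'\neq\emptyset$. There are three cases.

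\medskip\noindent\emph{Case 1: $I=I'=\{i\}$.}
Unless it vanishes, the term is $\langle v_i|T_b|v_i\rangle\prod_{p\ne i}|u_p|^2$, where $b$ is a unit product vector in $\bigotimes_{p\neq i}V_p$. Take nets of mesh $\varepsilon/(2kK)$ in the unit spheres of these $V_p$. Let $Q$ project onto the span of all eigenvectors with eigenvalue above $\lambda+\varepsilon$ of all slices at net points. Then $Q$ is determined at the start of the stage, and its rank is at most $n$ by \eqref{nr}. By \eqref{lip} and $\lambda\geq0$,
\[ T_b\le(\lambda+2\varepsilon)\Id+KQ \]
for every such $b$. By \eqref{cov} and \eqref{regular}, $\E|Qv_i|^2\le\Tr QB_i\le\gamma$. Finally,
\[ \sum_i|v_i|^2\prod_{p\ne i}|u_p|^2\le|u'|^2-|u|^2. \]
These terms thus give the main term of the lemma, with an error of mean at most $kK\gamma$.

\medskip\noindent\emph{Case 2: $I\cap I'=\emptyset$.}
Pick $i\in I\cup I'$, and let $\Pi$ project onto the $n$ leading eigenvectors of $B_i$. Replacing $v_i$ by $\Pi^\perp v_i$ changes the term by at most $K|\Pi v_i|$, which has mean at most $K\sqrt\gamma$.

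Next expand all the factors $u_p$ in orthonormal bases of the $V_p$. By Cauchy-Schwarz, the squared modulus of the remaining term is at most a sum of at most $r^{2k}$ quantities $|\langle\xi|\tilde v\rangle|^2$. Here $\tilde v$ is the tensor product of $\Pi^\perp v_i$ and the other $v_p$ with $p\in I\cup I'$, conjugated on $I$. Each tensor $\xi$ is determined at the start of the stage, and has overlap at most $K$ with every unit product vector.

Each party occurs at most once in $\tilde v$, so \eqref{cov} applies. Diagonalizing the $B_p$ with $p\ne i$, which have trace at most one, gives
\[
\E|\langle\xi|\tilde v\rangle|^2\le K^2\,\|\Pi^\perp B_i\Pi^\perp\|_{\rm op}\le K^2\gamma/n .
\]
Since $n\ge r^{2k}$, the whole term has mean modulus at most $2K\sqrt\gamma$.

\medskip\noindent\emph{Case 3: there are $i\in I\cap I'$ and $i'\in(I\cup I')\setminus\{i\}$.}
Split $v_p=v_p^h+v_p^s$, where the \emph{heavy} part $v_p^h$ is the component along $e_{p,1},\dots,e_{p,n}$ and $v_p^s$ is the \emph{light} part. The stopping rule gives $\E'|v_p^h|^2\le\delta$.

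Replace the factors $v_p$ in $w$ and $w'$ by their light parts, one at a time. Each replacement costs at most $K|v_i|^2|v_p^h|$ if $p\ne i$, and at most $K|v_i^h||v_i||v_{i'}|$ if $p=i$. By Cauchy-Schwarz and the product form of \eqref{cov},
\begin{align*}
\E'|v_i|^2|v_p^h|&\le\big(\E'|v_i|^2\big)^{1/2}\big(\E'|v_i|^2|v_p^h|^2\big)^{1/2}\le\nu\sqrt\delta,\\
\E'|v_i^h||v_i||v_{i'}|&\le\big(\E'|v_i^h|^2\big)^{1/2}\big(\E'|v_i|^2|v_{i'}|^2\big)^{1/2}\le\nu\sqrt\delta .
\end{align*}
Since $n\ge1/\gamma$, it remains to show that, after these replacements,
\begin{equation}\label{light}
\E'|\langle w|S-\Id|w'\rangle|\le C\sqrt{c/n}\qquad\text{for each }S=S_j.
\end{equation}

Order a basis of each $V_p'$ by listing an orthonormal basis of $V_p$ first, followed by $e_{p,1},e_{p,2},\dots$. The \emph{height} of a product basis vector is the largest position of its factors. Order the product basis by height, compress $S$ to $\bigotimes V_p'$, and take the Cholesky factorization
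\begin{equation}\label{chol}
\tfrac12(\Id+S)=(\Id+L)(\Id+L)^\dagger,
\end{equation}
where $\Id+L$ is lower triangular with positive diagonal.

The vectors of height at most $a$ span a product of $a$-dimensional subspaces. Let $Y$ and $L_a$ be the corresponding blocks of $S-\Id$ and $L$. By triangularity, $\Id+L_a$ is the Cholesky factor of $\Id+Y/2$. Applying $(t-1)^2\le t^2-1-2\ln t$ to its diagonal entries gives
\begin{equation}\label{rows}
\|L_a\|_2^2\le\Tr\big[Y/2-\ln(\Id+Y/2)\big]\le\Tr\min(|Y|,Y^2)\le Kca ,
\end{equation}
where the second inequality uses $Y\ge-\Id$.

For $a>n$, let $\omega_a$ be the sum of the squared norms of the rows of $L$ of height $r+a$. For $a\le n$ put $\omega_a=0$. By triangularity, \eqref{rows} and $n\geq r$, we have $\omega_1+\dots+\omega_a\le2Kca$ for all $a$. The sequence $\mu_a=\max_p\mu_{p,a}$ is non-increasing and sums to at most $k$. Summation by parts yields
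\begin{equation}\label{theta}
\Theta:=\sum_a\mu_a\omega_a\le2Kkc .
\end{equation}
Also $\mu_a\le1/n$ for $a>n$.

Exchanging $w$ and $w'$ if necessary, assume that $i,i'\in I$. By \eqref{chol},
\begin{equation}\label{split}
\tfrac12\langle w|S-\Id|w'\rangle=\big\langle L^\dagger w\,\big|\,(\Id+L)^\dagger w'\big\rangle+\overline{\langle w'|L|w\rangle}.
\end{equation}
By \eqref{mart}, $\E'\proj w$ is at most the diagonal operator
\[ \bigotimes_{p\in I}\ \sum_{n<a\le n_l}\mu_{p,a}\proj{e_{p,a}}\ \otimes\ \bigotimes_{p\notin I}P_p . \]
Since $|I|\geq2$, its entries at height $r+a$ are at most $\mu_a/n$, and they vanish unless $a>n$. Hence $\E'|L^\dagger w|^2\le\Theta/n$. Moreover,
\[ |(\Id+L)^\dagger w'|^2=\tfrac12\langle w'|\Id+S|w'\rangle\le C \]
by Lemma \ref{lem:uniform}(b). So the first term of \eqref{split} has mean modulus at most $C\sqrt{\Theta/n}$.

If $|I'|\ge2$, the second term is at most $|L^\dagger w'|$ in modulus, and the same estimate applies. Otherwise $I'=\{i\}$. Keep the factor $v_i^s$ of $w'$ and the factor $v_{i'}^s$ of $w$. Expand all other factors in the bases above, with joint index $\beta$, and apply Cauchy-Schwarz in $\beta$. The two kept factors belong to different parties, so \eqref{cov} gives
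\[
\E'|\langle w'|L|w\rangle|^2\le\sum_\beta\sum_{a,a'>n}\mu_{i,a}\,\mu_{i',a'}\,|L_{a,a',\beta}|^2\le\Theta/n .
\]
Here $L_{a,a',\beta}$ is the corresponding entry of $L$, which lies in a row of height $r+a$. With \eqref{theta}, this proves \eqref{light} and the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:locc}}

Run at most $J$ stages from the root. In each stage $\nu=\E'\sum_i|v_i|^2$, and the vectors $v_i$ of different stages are orthogonal components of $x_i$. The total mass of all stages therefore has mean at most $k$. By Markov's inequality, a leaf is reached within $J$ stages except with probability $k/(J\delta)$.

When a leaf is reached, Lemma \ref{lem:stage} telescopes from $u=0$ to $u'=x$. Otherwise we use $\langle x|T|x\rangle\le K$. Hence
\begin{equation}
\E\big(\langle x|T|x\rangle-\lambda\big)_+\le2\varepsilon+C\big(J\sqrt\gamma+k\sqrt\delta\big)+\frac{Kk}{J\delta}.
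\end{equation}
Choose $\delta$ small, then $J$ large, and then $\gamma$ small, so that the right side is at most $3\varepsilon$. With high probability this holds for all protocols at once. If $E$ is a sum of leaves, then $\Tr E(T-\lambda\Id)/N$ is at most the left side. This proves \eqref{main}.

For optimality take
\begin{equation}\label{oneway}
E=\sum_b\proj b\otimes\Pi_b ,
\end{equation}
where $b$ runs over the computational basis of the first $k-1$ parties, and $\Pi_b$ projects onto the $\lfloor pd\rfloor$ leading eigenvectors of $T_b$. If $p$ is small, the Fact and Markov's inequality show that these eigenvalues exceed $\lambda-\varepsilon/2$ for all but a fraction $o(1)$ of the $b$. The remaining slices have norm at most $K$, so they contribute $o(1)$. \qed

\section{Separable Measurements}\label{sec:sep}

We weight each product vector by a likelihood ratio that favors one of the two states, and show that the weighted vectors almost resolve the identity. The second moment computation is of the kind used for spiked Wishart models \cite{pwbm}.

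\subsection{Construction of the Effects}

For $0<\theta\le1$, concavity in the exponent gives
\begin{equation}\label{concave}
\theta\big(1-(1-q)^a\big)\le1-(1-q)^{\theta a}.
\end{equation}
It follows that $\sigma_k$ is continuous for $c>0$ and that $\sigma_k(c)^2\ge\min(1,kc/2)$. Taking $q=1$ and $q=\frac12$ in \eqref{sigma} gives $\sigma_k(c)^2\le\min(1,C_kc)$. Fix a small $\eta>0$ and put $s=\sqrt{1-2\eta}\,\sigma_k(c)$. Then $s<1$, and $Ms^2$ is of order $d$.

Let $g_1,\dots,g_{2M}$ be the Gaussian vectors defining $S_1$ and $S_2$. Put $\epsilon_l=1$ for those of $S_1$ and $\epsilon_l=-1$ for those of $S_2$. The function
\[ \ell_t(z)=\frac1{1+t}\exp\frac{t|z|^2}{1+t} \]
is the density of the complex Gaussian law of variance $1+t$ relative to the standard one. Define
\begin{equation}
f_\pm(x)=\prod_{l=1}^{2M}\ell_{\pm\epsilon_ls}\big(\langle x|g_l\rangle\big),\qquad F_\pm=N\int f_\pm(x)\proj x\,dx,
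\end{equation}
where $x$ is a uniformly random product vector. The operators $F_\pm$ are separable. Put $f=\frac12(f_++f_-)$ and $F=\frac12(F_++F_-)$. From now on $\E$ averages over the $g_l$.

For $Q=|\langle x|x'\rangle|^2$, a two-dimensional Gaussian integral gives
\[ \E\,\ell_t(\langle x|g\rangle)\,\ell_{t'}(\langle x'|g\rangle)=(1-tt'Q)^{-1}. \]
Therefore
\begin{equation}\label{second}
\E f(x)f(x')=\Gamma(s^2Q),\qquad\Gamma(y)=\tfrac12\big[(1-y)^{-2M}+(1+y)^{-2M}\big].
\end{equation}

For independent $x,x'$ we have $Q=\prod_i q_i$, where the $q_i$ are independent with density $(d-1)(1-q_i)^{d-2}$. Put $q=Q^{1/k}$, so that $\prod_i(1-q_i)\le(1-q)^k$. By \eqref{sigma} and \eqref{concave},
\[ 1-s^2Q\ge(1-q)^{(1-2\eta)kc/2}. \]
For large $d$ it follows that $(1-s^2Q)^{-2M-4}\le\prod_i(1-q_i)^{-(1-\eta)d}$. The Beta integral now gives, for each fixed $j$,
\begin{equation}\label{beta}
\iint Q^j(1-s^2Q)^{-2M-4}\,dx\,dx'=O(N^{-j}).
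\end{equation}
Taylor's formula gives $0\le\Gamma(y)-1\le C(My)^2(1-y)^{-2M-4}$. Since $\E f=1$, we obtain
\begin{equation}\label{hs}
\E\|F-\Id\|_2^2=N^2\iint Q\,\big(\Gamma(s^2Q)-1\big)\,dx\,dx'=O\Big(\frac{M^2s^4}{N}\Big)=O(d^{2-k}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:sep}}

Gurvits and Barnum \cite{gb} proved that $\Id+X$ is separable whenever $X$ is Hermitian and $\|X\|_2\le2^{1-k/2}$. For $k\ge3$, \eqref{hs} therefore shows that
\begin{equation}\label{complete}
(1+\eta)\Id-F\quad\text{is separable with high probability.}
\end{equation}
The Appendix proves \eqref{complete} for $k=2$. Use the effects $F_\pm/(2+2\eta)$, and divide the separable remainder equally between the two answers. This gives
\[
\Delta_{\SEP}\ge\frac1{4(1+\eta)}\int(f_+-f_-)\,\langle x|S_1-S_2|x\rangle\,dx-o(\sqrt c).
\]
Under the law with density $f_\pm(x)$, the variable $\langle x|S_1-S_2|x\rangle$ has mean $\pm2s$ and standard deviation at most $2/\sqrt M=o(s)$. So the integral equals $4s\int f\,dx+o(s)$. By \eqref{hs}, $\int f\,dx=\Tr F/N\to1$. Hence $\Delta_{\SEP}\ge(1-o(1))s/(1+\eta)$, and $\eta$ was arbitrary. \qed

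\section{The Local Distance between Two Random States}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:two}}

If the last party performs the optimal measurement on each slice, the bias is $\frac1{2N}\sum_b\|S_{1,b}-S_{2,b}\|_1$. By the Fact and Lemma \ref{lem:uniform}(b), this is asymptotic to $\frac12\sqrt c$ times the first absolute moment of the limiting law for $\alpha=(1,-1)$. By \cite[Corollary 2]{mzb}, it is therefore asymptotic to $\tau(c)$. For $c_*=0$, both quantities are asymptotic to $4\sqrt{2c}/(3\pi)$.

For the upper bound put $t=\sqrt{c(2-c)}$ and $\alpha=(1-t,-1-t)$. Then
\begin{equation}\label{conf}
\rho_1-\rho_2-t(\rho_1+\rho_2)=Z_\alpha-2t\,\Id/N .
\end{equation}
By Lemma \ref{lem:uniform}(b), replacing $\alpha$ by its limit changes $\Tr EZ_\alpha$ by $o(\sqrt c)$, uniformly over separable effects.

To compute $\lambda$, let $a_\pm=\frac12(\sqrt{2-c_*}\pm\sqrt{c_*})>0$. Then $a_+^2+a_-^2=1$, and the limit of $\alpha$ is $(2a_-^2,-2a_+^2)$. At $w=2a_+a_-(a_++a_-)$, the denominators in \eqref{lambda} are $2a_-$ and $2a_+$. The derivative of that convex function therefore vanishes there, and
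\[ \lambda=w+2a_-^3+2a_+^3=2\sqrt{2-c_*}=\lim 2t/\sqrt c. \]
Theorem \ref{thm:locc} and \eqref{conf} give
\[
\Tr E_+(\rho_1-\rho_2)\le t\Tr E_+(\rho_1+\rho_2)+o(\sqrt c).
\]
The same holds for $E_-$ with the states exchanged. Adding the two inequalities proves \eqref{twobounds}.

For exactness, take $E_-=0$ and let $E_+$ be the effect \eqref{oneway}. The smallest eigenvalue of a fixed slice $S_{j,b}$ tends to $(1-\sqrt{c_*})^2$, so $\Tr E_+(\rho_1+\rho_2)\ge(1-\sqrt{c_*})^2p$ with high probability. This protocol answers with probability bounded away from zero. By \eqref{conf}, its conditional bias is at least
\[ t-(\varepsilon+o(1))\sqrt c/(1-\sqrt{c_*})^2, \]
and $\varepsilon$ is arbitrary. \qed

\subsection{Proof of Corollary \ref{cor:gap}}

The statement on $\LO$ and part (ii) follow directly from Theorems \ref{thm:sep} and \ref{thm:lo} and from \eqref{twobounds}.

Let $0<c_*<1$. Since $\sigma_k\ge\sigma_2$, it suffices to show that $\sigma_2(c)^2>c(2-c)$ for $0<c<1$. With $a=1-c$, this is the inequality
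\[ (1-q)^{1-a}<1-q^2+a^2q^2,\qquad 0<q\le1. \]
It is clear at $q=1$. For $1-q=e^{-y}$, dividing by $1-q$ turns it into
\[
e^{ay}<2-e^{-y}+2a^2(\cosh y-1).
\]
Since $a^2(\cosh y-1)\ge\cosh(ay)-1$, the right side is at least $e^{ay}+e^{-ay}-e^{-y}>e^{ay}$.

Now let $c_*=0$. As $a\downarrow0$, the function $(1-(1-q)^a)/a$ increases to $-\ln(1-q)$. By compactness the minima converge as well, so $\sigma_k(c)/\sqrt{2c}\to b_k$. Truncating the power series of $-\ln(1-q)$ after $k$ terms shows that it is at least $q^k\ln k$. Truncating after four terms shows that it is at least $\frac{25}{12}q^2$. Hence $b_k\ge\frac12\sqrt{k\ln k}$ and $b_k^2\ge25/24>1$. \qed

\subsection{Proof of Corollary \ref{cor:many}}

If $\alpha$ is a coordinate vector, then $\lambda=2+\sqrt{c_*}$. Theorem \ref{thm:locc} gives
\[ \Tr E\rho_j\le(1+\sqrt{c_*})^2\Tr E/N+o(1). \]
Summing over the $m$ effects of a measurement proves the upper bound.

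For the lower bound, fix a small $p>0$, and let $\Pi_{j,b}$ project onto the $\lfloor pd\rfloor$ leading eigenvectors of $S_{j,b}$. For fixed $b$ these are independent uniformly random projectors. For a unit vector $v$, the variable $\langle v|\Pi_{j,b}|v\rangle$ has mean at most $p$ and sub-Gaussian fluctuations of order $d^{-1/2}$. A net argument gives $\|\sum_j\Pi_{j,b}\|_{\rm op}\le mp+C\sqrt m$ with high probability.

When this holds, the last party can use the effects $\Pi_{j,b}/(mp+C\sqrt m)$. As $p\to0$, the selected eigenvalues approach $(1+\sqrt{c_*})^2$. Taking $p$ small and then $m$ large completes the proof. \qed

\section{Conclusions}

For random mixed states, the best confidence attainable by LOCC with non-vanishing probability does not increase with the number of rounds or of parties. It is fixed by the spectral edge of a $d\times d$ difference matrix, and the same is true of the probability of identifying one state among many. Separable measurements escape this limit, so their advantage over LOCC is a property of typical states.

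Some questions remain open. For two states without abstention we have not found the exact value of $\Delta_{\LOCC}$. When $c_*=0$, the bounds in \eqref{twobounds} differ by the factor $3\pi/4$. Theorem \ref{thm:sep} is only a lower bound when $c_*<2/k$. Finally, the choice of scales in Section \ref{sec:locc} gives no useful rate of convergence, and our proof does not cover many parties of fixed dimension.

\section{Appendix}

Here we prove \eqref{complete} for $k=2$, where \eqref{hs} is only $O(1)$. We isolate the part of $F-\Id$ responsible for this and show that its slices are small. Put
\[
a_l(x)=|\langle x|g_l\rangle|^2-1,\qquad\psi=s^2\sum_{l<l'}\epsilon_l\epsilon_{l'}a_la_{l'},\qquad X=N\int\psi(x)\proj x\,dx .
\]
We have $\E a_l(x)a_l(x')=Q$ and $\E\,\ell_t(\langle x|g_l\rangle)a_l(x')=tQ$. Hence, with $y=s^2Q$,
\[ \E f(x)\psi(x')=\E\psi(x)\psi(x')=M(2M-1)y^2. \]
By \eqref{second} and Taylor's formula, the covariance of $f-1-\psi$ is
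\[ \Gamma(y)-1-M(2M-1)y^2\le2My^2+C(My)^4(1-y)^{-2M-4}. \]
So \eqref{beta} gives $\E\|F-\Id-X\|_2^2=O(1/d)$. By \cite{gb}, it suffices to prove that $3\theta\Id-X$ is separable with high probability, for every $\theta>0$.

For a unit vector $v$ of the first party, put $\phi(v)=(d+1)\langle v|X|v\rangle-\Tr_1X$. The second moments of the uniform measure on the sphere give
\[ X=d\int\proj v\otimes\phi(v)\,dv. \]
We claim that
\begin{equation}\label{four}
\E\Tr\phi(v)^4\to0 .
\end{equation}
By unitary invariance, the left side does not depend on $v$.

Assume \eqref{four} for now. Split $\phi=\phi_1+\phi_2$ spectrally, where $\phi_1$ keeps the eigenvalues in $[-\theta,\theta]$. Then $\theta\Id-d\int\proj v\otimes\phi_1\,dv$ is separable, and
\[ \kappa^2:=\int\|\phi_2\|_2^2\,dv\le\theta^{-2}\int\Tr\phi^4\,dv=o(1). \]
The rest of $X$ equals
\[
\Id\otimes\int\phi_2\,dv+\int\big(d\proj v-\Id\big)\otimes\phi_2\,dv .
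\]
The first term acts on one party and has operator norm at most $\kappa$. The coordinates of $d\proj v-\Id$ in an orthonormal basis of traceless Hermitian matrices are orthogonal functions of norm at most one. By Bessel's inequality, the second term has Hilbert-Schmidt norm at most $\kappa$. Once $\kappa\le\theta$, subtracting either term from $\theta\Id$ leaves a separable operator, as required.

It remains to prove \eqref{four}. Write $x=y\otimes z$, $p(y)=(d+1)|\langle v|y\rangle|^2-1$ and $q(y,y')=|\langle y|y'\rangle|^2$. Then $\phi(v)=\sum_{l<l'}\epsilon_l\epsilon_{l'}h_{ll'}$, where
\[
h_{ll'}=s^2N\iint p(y)\,a_l(x)\,a_{l'}(x)\,\proj z\,dy\,dz .
\]
The integral $I_0=\iint p(y)p(y')q(y,y')^2$ does not depend on $v$. The average of $p(y)p(y')$ over $v$ is $((d+1)q-1)/d\le2q$, so $I_0=O(d^{-3})$. Consequently
\[ \E\|h_{12}\|_2^2=s^4N^2I_0\iint q^3=O(M^{-2}). \]

Expand $\E\Tr\phi^4$, and regard each pair $ll'$ as an edge. A term vanishes unless every index occurs at least twice. Three kinds of terms remain.

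\emph{At most three distinct indices.} There are $O(M^3)$ such terms. Each is at most $\E\|h_{12}\|_2^4=O(M^{-4})$, by H\"older's inequality and the equivalence of moments of Gaussian polynomials of degree four.

\emph{Two disjoint double edges.} There are $O(M^4)$ such terms. By invariance under the unitaries of the second party, $\E h_{12}^2$ is a multiple of the identity. So each term is at most
\[ \E\Tr h_{12}^2h_{34}^2=(\E\|h_{12}\|_2^2)^2/d=O(M^{-4}/d). \]

\emph{A cycle of length four.} There are $O(M^4)$ such terms. Each equals $s^8N^4I_1I_2$, where, with indices modulo four and for some permutation $\pi$,
\[
I_1=\int\prod_{i=1}^4p(y_i)\,q(y_i,y_{i+1}),\qquad
I_2=\int\prod_{i=1}^4\langle z_{\pi(i)}|z_{\pi(i+1)}\rangle\,q(z_i,z_{i+1}).
\]
Let $\mathbf q$ be the positive integral operator with kernel $q$, and let $\mathcal A=\mathbf q^{1/2}p\,\mathbf q^{1/2}$. Then
\[ 0\le I_1=\Tr\mathcal A^4\le(\Tr\mathcal A^2)^2=I_0^2=O(d^{-6}). \]
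The variables $\sqrt d\,\langle z_i|z_j\rangle$ with $i<j$ converge, with all moments, to independent standard complex Gaussians. Their phases are uniform, so $d^6I_2\to0$. The cycles therefore contribute $M^4s^8d^8\,o(d^{-12})=o(1)$ in total. This proves \eqref{four}. \qed

\begin{thebibliography}{99}

\bibitem{page} D. N. Page, Average entropy of a subsystem, \emph{Phys. Rev. Lett.} 71 (1993) 1291.

\bibitem{hlw} P. Hayden, D. Leung and A. Winter, Aspects of generic entanglement, \emph{Commun. Math. Phys.} 265 (2006) 95.

\bibitem{mzb} J. Mej\'ia, C. Zapata and A. Botero, The difference between two random mixed quantum states: exact and asymptotic spectral analysis, \emph{J. Phys. A} 50 (2017) 025301; arXiv:1511.07278.

\bibitem{ppz} Z. Pucha{\l}a, {\L}. Pawela and K. \.Zyczkowski, Distinguishability of generic quantum states, \emph{Phys. Rev. A} 93 (2016) 062112.

\bibitem{mww} W. Matthews, S. Wehner and A. Winter, Distinguishability of quantum states under restricted families of measurements with an application to quantum data hiding, \emph{Commun. Math. Phys.} 291 (2009) 813.

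\bibitem{everything} E. Chitambar, D. Leung, L. Man\v{c}inska, M. Ozols and A. Winter, Everything you always wanted to know about LOCC (but were afraid to ask), \emph{Commun. Math. Phys.} 328 (2014) 303.

\bibitem{bennett} C. H. Bennett \emph{et al.}, Quantum nonlocality without entanglement, \emph{Phys. Rev. A} 59 (1999) 1070.

\bibitem{ch} E. Chitambar and M.-H. Hsieh, Asymptotic state discrimination and a strict hierarchy in distinguishability norms, \emph{J. Math. Phys.} 55 (2014) 112204.

\bibitem{li} Z. Li, On optimal quantum data hiding and maximal separable ball, arXiv:2608.06308.

\bibitem{al} G. Aubrun and C. Lancien, Locally restricted measurements on a multipartite quantum system: data hiding is generic, \emph{Quantum Inf. Comput.} 15 (2015) 513; arXiv:1406.1959.

\bibitem{dm} S. Dartois and B. McKenna, Injective norm of real and complex random tensors I: from spin glasses to geometric entanglement, arXiv:2404.03627.

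\bibitem{croke} S. Croke, E. Andersson, S. M. Barnett, C. R. Gilson and J. Jeffers, Maximum confidence quantum measurements, \emph{Phys. Rev. Lett.} 96 (2006) 070401.

\bibitem{ws} J. Walgate and A. J. Scott, Generic local distinguishability and completely entangled subspaces, \emph{J. Phys. A} 41 (2008) 375305.

\bibitem{book} G. Aubrun and S. J. Szarek, \emph{Alice and Bob Meet Banach}, American Mathematical Society, 2017.

\bibitem{cm} B. Collins and C. Male, The strong asymptotic freeness of Haar and deterministic matrices, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014) 147.

\bibitem{sc} J. W. Silverstein and S.-I. Choi, Analysis of the limiting spectral distribution of large dimensional random matrices, \emph{J. Multivariate Anal.} 54 (1995) 295.

\bibitem{kkb} M. Kleinmann, H. Kampermann and D. Bru{\ss}, Asymptotically perfect discrimination in the local-operation-and-classical-communication paradigm, \emph{Phys. Rev. A} 84 (2011) 042326.

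\bibitem{clmo} A. M. Childs, D. Leung, L. Man\v{c}inska and M. Ozols, A framework for bounding nonlocality of state discrimination, \emph{Commun. Math. Phys.} 323 (2013) 1121.

\bibitem{afks} N. Alon, E. Fischer, M. Krivelevich and M. Szegedy, Efficient testing of large graphs, \emph{Combinatorica} 20 (2000) 451.

\bibitem{pwbm} A. Perry, A. S. Wein, A. S. Bandeira and A. Moitra, Optimality and sub-optimality of PCA I: spiked random matrix models, \emph{Ann. Statist.} 46 (2018) 2416.

\bibitem{gb} L. Gurvits and H. Barnum, Separable balls around the maximally mixed multipartite quantum states, \emph{Phys. Rev. A} 68 (2003) 042312.

\end{thebibliography}

\end{document}
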